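\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{The linear programming bound for posets of given width and the quality of $(t,s)$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far below the Singleton bound Delsarte's linear program can go for poset metrics. Over an alphabet of size $q$, the largest Singleton defect that the program certifies for a poset of width $s$ is $(c_q+o(1))s$, where $c_q=\sum_{j\ge1}2/(q^j+1)$. Disjoint unions of long chains attain this value. It follows that every $(t,s)$-sequence in base $q$, digital or not, has $t\ge(c_q-o(1))s$. In base $2$ this raises the known coefficient from $1$ to about $1.529$, and in every base it is the best coefficient that the program can give.
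\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{oset} metrics \cite{BGL} grew out of a problem of Niederreiter \cite{Nie} on well distributed points in the unit cube: how small can the quality parameter $t$ of a $(t,m,s)$-net be when the number $q^m$ of points is large? For a digital net, $t$ is the Singleton defect of a code whose poset consists of $s$ disjoint chains, that is, of a code in the Niederreiter--Rosenbloom--Tsfasman (NRT) metric \cite{RT}. Machado, Pinheiro and Firer \cite{MPF} showed that for hierarchical posets the main parameters of a linear code reduce to Hamming parameters, and that the decomposition behind this reduction fails for all other posets. They singled out NRT spaces as a family whose metric parameters remain to be understood.

Let $t_q(s)$ be the least $t$ for which a $(t,s)$-sequence in base $q$ exists. The following facts are known: (i) $t_q(s)=O(s)$, and $\liminf t_q(s)/s\le 1/(\sqrt q-1)$ when $q$ is an even power of a prime, \cite{NX,GS}; (ii) Delsarte's linear program \cite{Del} applies to NRT codes and to nets, \cite{MS}; (iii) its solution of degree one, the dual Plotkin bound \cite{MV}, gives $t_q(s)\ge s/(q-1)-O(\log s)$, \cite{Sch}; (iv) for chains of fixed length, further solutions come from multivariate Krawtchouk polynomials, \cite{BP}. As far as we know, (iii) is the best asymptotic lower bound on $t_q(s)$ stated in the literature, and the optimum of the program in (ii) has not been determined.

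In this work we find that optimum for long chains. The Singleton defect it certifies is $(c_q+o(1))s$, where
\begin{equation}\label{cq}
c_q=\sum_{j=1}^{\infty}\frac{2}{q^j+1},
\end{equation}
and no poset of width $s$ gives asymptotically more. In particular $t_q(s)\ge(c_q-o(1))s$ for every integer $q\ge2$. We do not determine the asymptotics of $t_q(s)$ itself. We do show that any better coefficient must come from outside Delsarte's program.

The closest earlier results concern other spaces. The exponential rate of the Cohn--Elkies program for sphere packing was found in \cite{OAI}, and Salmon treated binary and spherical codes \cite{Sal1,Sal2}. We borrow from \cite{OAI} the shape of the test function: an exponential factor that respects a functional equation, corrected by a small term of high degree. That large powers of a function have positive coefficients is an idea going back to De Angelis, see \cite[Theorem A]{BE}. The feasible solutions imitate zeta functions of curves, whose link with weight distributions is due to Duursma \cite{Duu}. The constant (\ref{cq}) is a function field counterpart of the unconditional discriminant bounds surveyed in \cite{Odl}. None of these results is needed in the proofs.

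Section \ref{pre} fixes the notation and describes the linear program. Section \ref{bas} introduces certificates and reduces their construction to a problem in one variable. Section \ref{mainsec} solves that problem, proves the main theorem and applies it to codes and nets.

\section{Preliminaries}\label{pre}

\subsection{Poset metrics and nets}

Throughout, $q\ge2$ is a fixed integer and the alphabet $\mathbb G$ is an abelian group of order $q$. Let $P$ be a poset on $[n]=\{1,\dots,n\}$. An \emph{ideal} is a downward closed subset of $[n]$, and $\langle X\rangle$ is the least ideal containing $X$. We write $\mathcal M(J)$ for the set of maximal elements of an ideal $J$, and $\mathcal M'(J)$ for the set of minimal elements of $[n]\setminus J$. Both are antichains. The \emph{width} of $P$ is the largest size of an antichain.

The $P$\emph{-distance} on $\mathbb G^n$ is $d_P(x,y)=|\langle\mathrm{supp}(x-y)\rangle|$. A code $\mathcal C\subseteq\mathbb G^n$ with all distances greater than $k$ obeys the Singleton bound $|\mathcal C|\le q^{n-k}$. Its \emph{Singleton defect} (relative to $k$) is $n-k-\log_q|\mathcal C|$.

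\begin{example}\label{hier}
Let $q$ be a prime power and let $P$ be hierarchical, so that each element lies below all elements of higher levels. Suppose $P$ has width at most $s$, and let $0\le k<n$. Choose the level, of size $n'$, for which $k$ exceeds the total size of the lower levels by some $k'$ with $0\le k'<n'$. A maximal linear code of length $n'$ with Hamming distances greater than $k'$ has at most
\[
\sum_{i\le k'}\binom{n'}{i}(q-1)^i\le q^{k'}(2-1/q)^{n'}
\]
cosets. Place it on the chosen level, with the zero code on the lower levels and the full space on the higher ones. By the distance formula of \cite[Proposition 2]{MPF}, all $P$-distances exceed $k$. The defect is at most $s\log_q(2-1/q)$.
\end{example}

The \emph{NRT poset} $P_{s,r}$ is the disjoint union of $s$ chains of length $r$, so $n=rs$. We identify its ideals with the vectors $d\in\{0,\dots,r\}^s$. For any integer vector $d$, even one with negative entries, $|d|$ denotes the sum of the entries.

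A \emph{$(t,m,s)$-net in base $q$} is a multiset of $q^m$ points of $[0,1)^s$ with exactly $q^t$ points in every box $\prod_i[a_iq^{-d_i},(a_i+1)q^{-d_i})$, where $d_i\ge0$ and $0\le a_i<q^{d_i}$ are integers and $|d|=m-t$. A sequence is a \emph{$(t,s)$-sequence} if, for every $m>t$, each block of $q^m$ consecutive terms starting at a multiple of $q^m$ is such a net.

\subsection{The linear program}

\begin{definition}\label{adm}
Let $0\le k\le n$. A real function $a$ on the ideals of $P$ is \emph{$k$-admissible} if there are nonnegative functions $A,B$ on the ideals such that
\begin{equation}\label{AB}
a(I)=\sum_{J\subseteq I}A(J)=q^{|I|}\sum_{J\supseteq I}B(J)
\end{equation}
for all $I$, with $A(\emptyset)=1$ and $A(J)=0$ for $0<|J|\le k$. The \emph{linear programming defect} is
\[
\Delta_q(P,k)=n-k-\log_q\max\{a([n]): a\text{ is $k$-admissible}\}.
\]
\end{definition}

This is Delsarte's program. The function $A$ plays the role of a distance distribution refined by ideals, and $B$ is its MacWilliams transform, normalized to have sum $1$. For $P_{s,r}$, averaging over permutations of the chains turns it into the program of Martin and Stinson \cite{MS}. By M\"obius inversion, every function $a$ has exactly one pair $A,B$ satisfying (\ref{AB}), namely
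\begin{equation}\label{mob}
A(J)=\sum_{X\subseteq\mathcal M(J)}(-1)^{|X|}a(J\setminus X),\qquad
B(J)=\sum_{X\subseteq\mathcal M'(J)}(-1)^{|X|}\frac{a(J\cup X)}{q^{|J\cup X|}}.
\end{equation}

The next statement is the usual linear programming bound. We recall the argument in our notation.

\begin{proposition}\label{lp}
\begin{itemize}
\item[(i)] A code with all $P$-distances greater than $k$ has defect at least $\Delta_q(P,k)$.
\item[(ii)] If a $(t,m,s)$-net in base $q$ exists and $rs\ge m-t$, then $t\ge\Delta_q(P_{s,r},m-t)$.
\end{itemize}
\end{proposition}

\begin{IEEEproof}
(i) Let $A(J)$ be $|\mathcal C|^{-1}$ times the number of pairs $x,y\in\mathcal C$ with $\langle\mathrm{supp}(x-y)\rangle=J$. Define $a$ by the first equality in (\ref{AB}), so that $a([n])=|\mathcal C|$. By orthogonality,
\[
a(I)=q^{|I|-n}|\mathcal C|^{-1}\sum_\chi\Big|\sum_{x\in\mathcal C}\chi(x)\Big|^2,
\]
where $\chi$ runs over the characters that are trivial on the vectors supported in $I$. Grouping the characters by the largest ideal with this property gives $B\ge0$.

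(ii) Write the first $r$ digits of the $i$-th coordinate of each point along the $i$-th chain, starting at the bottom. Let $x,y$ be independent uniform samples from the resulting multiset in $(\Z/q\Z)^n$. Let $B(J)$ be the probability that $J$ is the largest ideal on which $x$ and $y$ agree, and define $a$ by the last expression in (\ref{AB}). Then $a(I)=\sum_\chi|\mathbb E\chi(x)|^2$, summed over the characters supported in $I$. Hence $A(J)$ is the same sum over the characters whose support generates $J$. It is nonnegative, and the net property makes it vanish for $0<|J|\le m-t$. Finally $\Pr(x=y)\ge q^{-m}$, so $a([n])\ge q^{n-m}$.
\end{IEEEproof}

\section{Basic properties of certificates}\label{bas}

We now describe an object in a bounded number $S$ of variables that bounds $\Delta_q(P_{s,r},k)$ from below for all large $s$ at once.

For a real Laurent polynomial $f=\sum_df_dx^d$ in $x_1,\dots,x_S$, we write $f(y)$ for $f(y,\dots,y)$. Inequalities between polynomials or series are meant coefficientwise. Put
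\[
f^\dn=f\prod_{i}\sum_{j\ge0}x_i^{-j},\qquad f^\up=f\prod_i\sum_{j\ge0}(x_i/q)^j .
\]
The coefficients of these series are given by
\begin{equation}\label{coef}
f^\dn_z=\sum_{d\ge z}f_d,\qquad q^{|z|}f^\up_z=\sum_{d\le z}q^{|d|}f_d .
\end{equation}
Let $D$ be the derivation that multiplies $x^d$ by $|d|$. In one variable it is $u\,\frac{d}{du}$. Given integers $\mu$ and $N\ge1$, set
\[
\cL f=(\mu-D)f+f\sum_{i=1}^S\sum_{j=1}^Nx_i^{-j}.
\]

\begin{definition}
A Laurent polynomial $f$ is a \emph{certificate}, with parameters $S,\mu,N$, if $f(1)>0$, $f(q)>0$ and
\begin{equation}\label{cert}
f^\dn\ge0,\qquad f^\up\ge0,\qquad(\cL f)^\up\ge0 .
\end{equation}
Its \emph{value} is $\big(\log_q(f(q)/f(1))-\mu\big)/S$.
\end{definition}

\begin{proposition}\label{tensor}
Suppose there is a certificate of value $v$, and let $\varepsilon>0$. Then there is $K$ such that $\Delta_q(P_{s,r},k)\ge(v-\varepsilon)s$ whenever $s\ge K$ and $Ks\le k\le(r-K)s$.
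\end{proposition}

\begin{IEEEproof}
First let $w$ be any polynomial in $s$ variables with exponents in $\{0,\dots,r\}^s$, such that $w^\up\ge0$ and $w^\dn_y\le0$ for $|y|>k$. Let $a$ be $k$-admissible. By (\ref{AB}) and (\ref{coef}),
\[
\sum_yA(y)\,w_y^\dn=\sum_dw_d\,a(d)=\sum_yB(y)\,q^{|y|}w^\up_y ,
\]
where all sums run over ideals. The left side is at most $w_0^\dn=w(1)$. The right side is at least its term at $y=(r,\dots,r)$, which is $q^{-n}a([n])w(q)$. So, if $w(q)>0$, then $w(1)>0$ and
\begin{equation}\label{dual}
\Delta_q(P_{s,r},k)\ge\log_q\frac{w(q)}{w(1)}-k .
\end{equation}

Now let $f$ be the certificate. Since $D$ is a derivation and $f^\dn\ge0$,
\begin{equation}\label{sign}
(\mu-D)(f^\dn)=\big((\mu-D)f\big)^\dn+f^\dn\sum_i\sum_{j\ge1}x_i^{-j}\ \ge\ (\cL f)^\dn .
\end{equation}
Let $W$ bound the absolute values of all exponents in $f$ and $\cL f$, and take $K\ge W+|\mu|$. Write $s=\ell S+s'$ with $0\le s'<S$. The range of $k$ allows us to choose $z\in\{W,\dots,r-W\}^s$ with $|z|=k-\ell\mu$. Let $f^{(1)},\dots,f^{(\ell)}$ be copies of $f$ in disjoint groups of variables, and put
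\[
F=x^z\prod_{i=1}^\ell f^{(i)},\qquad w=F+x^z\sum_{i=1}^\ell(\cL f)^{(i)}\prod_{j\ne i}f^{(j)} .
\]
The exponents of $w$ lie in $\{0,\dots,r\}^s$, and (\ref{cert}) gives $w^\up\ge F^\up\ge0$. Comparing the coefficients at $(r,\dots,r)$ shows that $w(q)\ge F(q)=q^{k-\ell\mu}f(q)^\ell$.

Given $y$, split $y-z$ as $(y^{(1)},\dots,y^{(\ell)},y')$, where $y'$ has $s'$ entries. If $y'$ has a positive entry, then $w_y^\dn=0$. Otherwise $\sum_i|y^{(i)}|\ge|y|-|z|$, and (\ref{sign}) gives
\[
w^\dn_y\le\Big(1+\sum_i\big(\mu-|y^{(i)}|\big)\Big)\prod_if^\dn_{y^{(i)}}\le(1+k-|y|)\prod_if^\dn_{y^{(i)}} .
\]
This is nonpositive for $|y|>k$, so (\ref{dual}) applies. Since $w(1)\le Cs\,f(1)^\ell$ with $C$ depending only on the certificate, we get $\Delta_q(P_{s,r},k)\ge\ell Sv-\log_q(Cs)$. The claim follows by enlarging $K$.
\end{IEEEproof}

The conditions (\ref{cert}) need only be met approximately. To measure the error, let $\Omega(j)=\max\{(2q)^j,(2q)^{-j}\}$ and
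\[
\|f\|=\sum_d|f_d|\,\Omega(|d|).
\]
The series on $\Z^S$ of finite norm form a Banach algebra $\mathfrak B_S$, in which the Laurent polynomials are dense. Every function holomorphic on $\mathbb C\setminus\{0\}$ with real Laurent coefficients lies in $\mathfrak B_1$.

Let $\dist^\dn(f)$ be the distance from $f$ to the convex cone of Laurent polynomials $p$ with $p^\dn\ge0$, and define $\dist^\up$ likewise. Both functions are subadditive, positively homogeneous and $1$-Lipschitz.

\begin{proposition}\label{repair}
Let $f$ be a Laurent polynomial for which $\dist^\dn(f)$, $\dist^\up(f)$ and $\dist^\up(\cL f)$ are less than $\varepsilon$. Then there is a Laurent polynomial $e\ge0$ with $e(1)\le6(2q)^{|\mu|+1}\varepsilon$ such that $f+e$ satisfies (\ref{cert}).
\end{proposition}

\begin{IEEEproof}
Take polynomials $e_1,e_2,e_3$ of norm less than $\varepsilon$ such that $(f+e_1)^\dn$, $(f+e_2)^\up$ and $(\cL f+e_3)^\up$ are nonnegative. These three inequalities persist if each $e_i$ is replaced by $e_0=|e_1|+|e_2|+|e_3|$, where absolute values are taken coefficientwise. Note that $\|e_0\|<3\varepsilon$.

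For a monomial $x^d$, let $j=\max\{0,|d|-\mu+1\}$ and
\[
\sigma(x^d)=(1+j)\,(x_1/q)^{-j}x^d ,
\]
and extend $\sigma$ linearly. The total degree of $\sigma(x^d)$ is at most $\mu-1$, so $\cL\sigma(x^d)\ge\sigma(x^d)$. We also have $\sigma(x^d)^\up\ge(1+j)(x^d)^\up$ and $\cL x^d\ge-jx^d$. Hence $\big(\cL(x^d+\sigma(x^d))\big)^\up\ge(x^d)^\up$.

It follows that $e=e_0+\sigma(e_0)$ satisfies $e\ge e_0$ and $(\cL e)^\up\ge e_0^\up$, which gives (\ref{cert}) for $f+e$. The bound on $e(1)$ follows from
\[
1+(1+j)q^j\le2(2q)^j\le2(2q)^{|\mu|+1}\,\Omega(|d|).
\]
\end{IEEEproof}

Next we pass from one variable to $S$ variables by averaging over a large set of exponents of total degree zero. For $h\ge1$ let
\[
\Phi_h=h^{1-S}\prod_{i=2}^S\sum_{j=0}^{h-1}(x_i/x_1)^j .
\]
Then $\Phi_h\ge0$, $\|\Phi_h\|=1$, $D\Phi_h=0$ and $\Phi_h(1)=\Phi_h(q)=1$. For $G\in\mathfrak B_S$, let $\overline G\in\mathfrak B_1$ be obtained by setting all variables equal to $u$. Then
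\begin{equation}\label{folner}
\lim_{h\to\infty}\big\|\Phi_h\cdot\big(G-\overline G(x_1)\big)\big\|=0 .
\end{equation}
Indeed, for $G=x^d$ this norm is at most $2\Omega(|d|)\sum_{i\ge2}|d_i|/h$. The general case follows by density, since the norm never exceeds $2\|G\|$.

From now on we write
\[
\lambda(y)=\sum_{j=1}^Ny^j/j ,
\]
and $G=G^+-G^-$ is the splitting of a series according to the signs of its coefficients.

\begin{proposition}\label{lift}
There is $C_0=C_0(q,N)$ such that, for all $S$ and all $E\in\mathfrak B_1$,
\begin{align*}
\limsup_{h\to\infty}\ \dist^\dn\big(\Phi_hE(x_1)\big)&\le C_0^S\,\big\|(Ee^{S\lambda(1/u)})^-\big\|,\\
\limsup_{h\to\infty}\ \dist^\up\big(\Phi_hE(x_1)\big)&\le C_0^S\,\big\|(Ee^{S\lambda(u/q)})^-\big\|,\\
\limsup_{h\to\infty}\ \dist^\up\big(\Phi_h(1-x_1/q)E(x_1)\big)&\le C_0^S\,\big\|(Ee^{(S-1)\lambda(u/q)})^-\big\|.
\end{align*}
\end{proposition}

\begin{IEEEproof}
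Let $C_0$ be the largest of the norms of $e^{-\lambda(1/u)}$, $e^{-\lambda(u/q)}$ and $1-u/q$. The series
\[
e^{-\lambda(y)}/(1-y)=\exp\Big(\sum_{j>N}y^j/j\Big)
\]
has nonnegative coefficients, and these are the partial sums of the coefficients of $e^{-\lambda(y)}$. So every truncation $p(y)$ of $e^{-\lambda(y)}$ satisfies $p(y)/(1-y)\ge0$. Therefore, with $U=\prod_ie^{-\lambda(1/x_i)}$, we have $\dist^\dn(HU)=0$ for every $H\ge0$ in $\mathfrak B_S$.

Put $G=Ee^{S\lambda(1/u)}$. Since $\overline{G(x_1)U}=E$, equation (\ref{folner}) gives
\[
\Phi_hE(x_1)=\Phi_hG^+(x_1)U-\Phi_hG^-(x_1)U+o(1).
\]
The first term has $\dist^\dn$ equal to $0$, and the second has norm at most $C_0^S\|G^-\|$. This proves the first inequality. The other two are proved in the same way, with $U=\prod_ie^{-\lambda(x_i/q)}$ and with $U=(1-x_1/q)\prod_{i\ge2}e^{-\lambda(x_i/q)}$, respectively.
\end{IEEEproof}

\section{The linear programming defect of posets of given width}\label{mainsec}

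\subsection{Exponents with almost positive powers}

By Proposition \ref{lift}, we need series in one variable whose negative coefficients are very small. We obtain them as exponentials.

\begin{definition}
A real Laurent polynomial $\varphi(u)$ is \emph{peaked} if $D\varphi$ maps $(0,\infty)$ onto $\R$ and, for every compact interval of values $\rho>0$, there is $\kappa>0$ such that
\begin{equation}\label{peak}
\varphi(\rho)-\mathrm{Re}\,\varphi(\rho e^{i\theta})\ge\kappa(1-\cos\theta)\quad\text{for all real }\theta .
\end{equation}
\end{definition}

If $\varphi(u)$ is peaked, then so is $\varphi(q/u)$. Letting $\theta\to0$ in (\ref{peak}) gives $D^2\varphi(\rho)\ge\kappa$, so $D\varphi$ is strictly increasing on $(0,\infty)$.

\begin{proposition}\label{saddle}
Let $\varphi$ be peaked, and let $R$ be holomorphic on $\mathbb C\setminus\{0\}$ and positive on $(0,\infty)$. Then $\|(Re^{S\varphi})^-\|^{1/S}\to0$ as $S\to\infty$.
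\end{proposition}

\begin{IEEEproof}
Write $Re^{S\varphi}=\sum_jG_ju^j$ and fix a positive integer $T$. For $|j|\le TS$, the solution $\rho$ of $D\varphi(\rho)=j/S$ lies in a compact interval that depends only on $T$. Cauchy's formula on $|u|=\rho$, with $\theta=\tau/\sqrt S$, gives
\[
2\pi\sqrt S\,\rho^je^{-S\varphi(\rho)}G_j=\int_{|\tau|\le\pi\sqrt S}R(\rho e^{i\theta})\,e^{S(\varphi(\rho e^{i\theta})-\varphi(\rho)-i\theta D\varphi(\rho))}\,d\tau .
\]
By (\ref{peak}), the integrand is bounded by a constant times $e^{-2\kappa\tau^2/\pi^2}$. By Taylor's formula it differs from $R(\rho)e^{-D^2\varphi(\rho)\tau^2/2}$ by $o(1)$, uniformly in $\rho$ and in bounded $\tau$. Hence the integral equals $R(\rho)\sqrt{2\pi/D^2\varphi(\rho)}+o(1)$, uniformly in $j$. For large $S$ we conclude that $G_j>0$ whenever $|j|\le TS$.

Cauchy's estimates on the circles of radii $4q$ and $1/(4q)$ give $|G_j|\le C_1^S(4q)^{-|j|}$, with $C_1$ independent of $j$, $S$ and $T$. So $\|(Re^{S\varphi})^-\|\le2\,C_1^S\,2^{-TS}$ for large $S$, and $T$ is arbitrary.
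\end{IEEEproof}

The constant $c_q$ appears in the next proposition.

\begin{proposition}\label{exponent}
For every $\varepsilon>0$ there are $N$ and a real Laurent polynomial $\eta$ with $\eta(q/u)=\eta(u)$, such that $\psi(u)=\eta(u)+\lambda(1/u)$ is peaked and $-D\psi(q)\ge c_q-\varepsilon$.
\end{proposition}

\begin{IEEEproof}
Choose $0<\delta<1$ and $M\ge1$ with $(1-\delta)\sum_{j\le M}2/(q^j+1)\ge c_q-\varepsilon/2$. For an integer $N>M+1$ to be fixed below, let
\[
\eta(u)=\sum_{j=1}^N\beta_j\big((u/q)^j+u^{-j}\big),\qquad
\beta_j=\begin{cases}-\dfrac{1-\delta}{j(q^j+1)},&j\le M,\\[1mm] 0,&M<j<N-1,\\ N^{-2},&j=N-1,\,N.\end{cases}
\]
Clearly $\eta(q/u)=\eta(u)$. Since $\frac{1-q^{-j}}{q^j+1}+q^{-j}=\frac2{q^j+1}$, we have
\[
-D\psi(q)=\sum_{j=1}^N\big(q^{-j}-j\beta_j(1-q^{-j})\big)\ge(1-\delta)\sum_{j\le M}\frac2{q^j+1}-\frac2N ,
\]
which is at least $c_q-\varepsilon$ for large $N$. The coefficients of $u^N$ and $u^{-N}$ in $\psi$ are positive, so $D\psi$ maps $(0,\infty)$ onto $\R$.

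It remains to check (\ref{peak}). Its left side is
\begin{equation}\label{damp}
\sum_{j=1}^N\alpha_j(\rho)(1-\cos j\theta),\qquad\alpha_j(\rho)=\beta_j(\rho/q)^j+(\beta_j+1/j)\rho^{-j}.
\end{equation}
For $j>M$ we have $\alpha_j>0$ everywhere. For $j\le M$,
\[
j\rho^j\alpha_j(\rho)=1-(1-\delta)\frac{1+(\rho^2/q)^j}{q^j+1},
\]
which decreases with $\rho$ and equals $\delta$ at $\rho=q$. So there is $v_0>1$, independent of $N$, such that every $\alpha_j$ is positive on $(0,qv_0]$. On this interval (\ref{damp}) is at least $\alpha_1(\rho)(1-\cos\theta)$.

Now let $\rho=qv$ with $v\ge v_0$. For $j\le M$ we have $\alpha_j(\rho)\ge-v^M/(j2^j)$, and $1-\cos j\theta\le j^2(1-\cos\theta)$. These terms therefore contribute at least $-2v^M(1-\cos\theta)$. On the other hand, $|e^{i\theta}-1|\le|e^{i(N-1)\theta}-1|+|e^{iN\theta}-1|$ implies
\[
\big(1-\cos(N-1)\theta\big)+(1-\cos N\theta)\ge\tfrac12(1-\cos\theta).
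\]
So the last two terms contribute at least $\frac12N^{-2}v^{N-1}(1-\cos\theta)$. If $N$ is so large that $v_0^{N-1-M}\ge6N^2$, then (\ref{damp}) is at least $1-\cos\theta$.
\end{IEEEproof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{main}
Let $q\ge2$ be an integer and let $\varepsilon>0$. There is $K=K(q,\varepsilon)$ such that the following hold for every $s\ge K$:
\begin{itemize}
\item[(i)] $\Delta_q(P_{s,r},k)\ge(c_q-\varepsilon)s$ whenever $Ks\le k\le(r-K)s$;
\item[(ii)] $\Delta_q(P,k)\le(c_q+\varepsilon)s$ for every poset $P$ on $[n]$ of width at most $s$ and every $0\le k\le n$.
\end{itemize}
\end{theorem}

Before the proof we compare this with earlier bounds. The dual Plotkin bound corresponds to $\eta=0$ and gives the coefficient $\sum_jq^{-j}=1/(q-1)$. Each term of (\ref{cq}) is strictly larger than the matching term $q^{-j}$. Table \ref{tab} lists some values.

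The bounds of \cite{BP} also come from the linear program, so by (ii) they cannot give a coefficient above $c_q$. We have not seen their limit for long chains evaluated. When $q\to\infty$, the $q$-ary form of the first bound of \cite{MRRW}, applied to the minimal elements of $P_{s,r}$, already yields the coefficient $(2-o(1))/q$ for sequences. Theorem \ref{main} shows that this order is the limit of the method, and it gives the exact limit for each $q$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$q$ & $2$ & $3$ & $4$ & $5$\\
\hline\hline
Chains, lower bound $1/(q-1)$ of \cite{Sch} & $1$ & $0.5$ & $0.333$ & $0.25$\\
\hline
Chains, lower bound $c_q$ & $1.529$ & $0.808$ & $0.559$ & $0.430$\\
\hline
Hierarchical posets, upper bound of Example \ref{hier} & $0.585$ & $0.465$ & $0.404$ & $0.365$\\
\hline
\end{tabular}
\caption{Asymptotic Singleton defect per unit of width (rounded).}\label{tab}
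\end{table}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
For (i) we construct a certificate, and for (ii) an admissible function.

\medskip
\textbf{The lower bound.} Take $N$, $\eta$ and $\psi$ from Proposition \ref{exponent}. For a large integer $S$ put
\[
E=e^{S\eta},\qquad\mu=\lceil S\,D\psi(q)\rceil,\qquad R(u)=\frac{D\psi(q)-D\psi(u)}{1-u/q}.
\]
Then $R$ is a Laurent polynomial. It is positive on $(0,\infty)$, because $D\psi$ is strictly increasing and $R(q)=D^2\psi(q)>0$. The symmetry of $\eta$ gives $E(1)=E(q)$ and
\begin{equation}\label{three}
\begin{gathered}
Ee^{S\lambda(1/u)}=e^{S\psi(u)},\qquad Ee^{S\lambda(u/q)}=e^{S\psi(q/u)},\\
REe^{(S-1)\lambda(u/q)}=Re^{-\lambda(u/q)}\,e^{S\psi(q/u)} .
\end{gathered}
\end{equation}
Proposition \ref{saddle} applies to each of these three series.

Since $D(\lambda(1/u))=-\sum_{j\le N}u^{-j}$, we have
\begin{equation}\label{collapse}
\overline{\cL(E(x_1))}=(\mu-S\,D\psi)E=\big(\mu-S\,D\psi(q)\big)E+S(1-u/q)RE ,
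\end{equation}
where $0\le\mu-S\,D\psi(q)<1$.

Let $E_h$ be the truncation of $E$ to degrees between $-h$ and $h$, and let $f_h=\Phi_hE_h(x_1)$. Both $E$ and $DE$ lie in $\mathfrak B_1$, and $\cL f_h=\Phi_h\,\cL(E_h(x_1))$ because $D\Phi_h=0$. So, by (\ref{folner}), as $h\to\infty$ with $S$ fixed,
\[
f_h=\Phi_hE(x_1)+o(1),\qquad\cL f_h=\Phi_h\,\overline{\cL(E(x_1))}\,(x_1)+o(1)
\]
in norm. Now apply Proposition \ref{lift}: its first two inequalities to $E$, and its third to $RE$. Together with (\ref{three}), (\ref{collapse}) and Proposition \ref{saddle}, this gives numbers $\varepsilon_S>0$ with $\varepsilon_S^{1/S}\to0$ such that
\[
\dist^\dn(f_h),\quad\dist^\up(f_h),\quad\dist^\up(\cL f_h)\ <\ \varepsilon_S
\]
for all sufficiently large $h$, depending on $S$.

Since $|\mu|=O(S)$ and $E(1)=e^{S\eta(1)}$, we may fix $S\ge3/\varepsilon$ with $6(2q)^{|\mu|+1}\varepsilon_S\le E(1)/2$. As $h\to\infty$, both $f_h(1)$ and $f_h(q)$ tend to $E(1)$. For large $h$, Proposition \ref{repair} therefore gives a certificate $f=f_h+e$ with
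\[
0<f(1)\le2E(1),\qquad f(q)\ge E(1)/2 .
\]
Its value is at least $(-2-\mu)/S\ge-D\psi(q)-3/S\ge c_q-2\varepsilon$. Since $\varepsilon$ is arbitrary, Proposition \ref{tensor} proves (i).

\medskip
\textbf{The upper bound.} We build a rational function that behaves like the zeta function of a curve with $s$ rational points, except that its zeros lie near the circles $|u|=1$ and $|u|=1/q$.

For $1<\rho<\sqrt q$ let $\omega_j=\rho^j+(q/\rho)^j$. As $\omega_j\ge2q^{j/2}$, dominated convergence shows that $\sum_{j\ge1}2/\omega_j\to c_q$ when $\rho\to1$. Fix $\rho$ and $\gamma$ with
\[
\sum_{j\ge1}2/\omega_j<\gamma<c_q+\varepsilon/2 .
\]
The function $\varpi(\theta)=1-\frac2\gamma\sum_{j\ge1}\omega_j^{-1}\cos j\theta$ is smooth, even and positive, with mean $1$. Let $\vartheta:[0,1]\to[0,2\pi]$ be the inverse of $\theta\mapsto\frac1{2\pi}\int_0^\theta\varpi$. It is smooth and satisfies $\vartheta(1-x)=2\pi-\vartheta(x)$. Put $g=\lceil\gamma s\rceil$ and
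\[
\zeta_l=\exp\big(i\vartheta((l-\tfrac12)/g)\big),\qquad l=1,\dots,g .
\]
These points differ from $1$ and are permuted by complex conjugation. We have $\int_0^1e^{ij\vartheta(x)}dx=-1/(\gamma\omega_j)$, and the second derivative of the integrand is $O(j^2)$. The error bound for the midpoint rule gives
\begin{equation}\label{mid}
\Big|\sum_l\zeta_l^j+\frac g{\gamma\omega_j}\Big|\le\frac{Cj^2}g\qquad(j\ge1),
\end{equation}
with $C$ independent of $j$ and $g$.

Define
\[
Q(u)=\prod_{l=1}^g(1-\rho\zeta_lu)\Big(1-\frac{qu}{\rho\zeta_l}\Big),\qquad Z(u)=\frac{Q(u)}{(1-u)(1-qu)}=\sum_{\nu\in\Z}Z_\nu u^\nu ,
\]
expanded at $u=0$, so that $Z_\nu=0$ for $\nu<0$. The polynomial $Q$ is real, and $Q(1)>0$ because the nonreal $\zeta_l$ come in conjugate pairs and the only possible real one is $-1$. We have $\log Z=\sum_{j\ge1}b_ju^j/j$, where by (\ref{mid})
\[
b_j=1+q^j-\omega_j\sum_l\zeta_l^j\ \ge\ \frac g\gamma+q^j\Big(1-\frac{2Cj^2\rho^{-j}}g\Big).
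\]
The sequence $j^2\rho^{-j}$ is bounded. So, once $s$ is large, $b_j\ge s$ for all $j\ge1$. Hence
\begin{equation}\label{pos}
(1-u)^pZ(u)=\exp\Big(\sum_{j\ge1}(b_j-p)\frac{u^j}j\Big)\ge0\qquad(0\le p\le s).
\end{equation}

Put $a_\nu=1+(q-1)Z_\nu/Q(1)$, and let $\nabla a_\nu=a_\nu-a_{\nu-1}$. By (\ref{pos}), for all $\nu\in\Z$,
\begin{equation}\label{diff}
a_\nu\ge1,\qquad\nabla^pa_\nu\ge0\quad(0\le p\le s),
\end{equation}
and $a_\nu=1$ for $\nu<0$. We claim also that
\begin{equation}\label{RR}
a_\nu=q^{\nu+1-g}\,a_{2g-2-\nu}.
\end{equation}
Indeed, $Q(1/(qu))=q^{-g}u^{-2g}Q(u)$, and so $Z(u)=q^{g-1}u^{2g-2}Z(1/(qu))$. Thus the coefficient of $u^\nu$ in the expansion of $Z$ at infinity is $q^{\nu+1-g}Z_{2g-2-\nu}$. By partial fractions, the coefficient at $0$ exceeds this one by
\[
\frac{Q(1)}{1-q}+\frac{Q(1/q)}{1-1/q}\,q^\nu=\frac{Q(1)}{q-1}\big(q^{\nu+1-g}-1\big).
\]
Multiplying by $(q-1)/Q(1)$ gives (\ref{RR}).

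Finally, let $P$ have width at most $s$, and set $a(I)=a_{|I|-k-1}$. By (\ref{RR}),
\[
q^{-|I|}a(I)=q^{-k-g}a_{2g-1+k-|I|}.
\]
So (\ref{mob}) becomes
\[
A(J)=\nabla^{|\mathcal M(J)|}a_{|J|-k-1},\qquad B(J)=q^{-k-g}\,\nabla^{|\mathcal M'(J)|}a_{2g-1+k-|J|}.
\]
Both $\mathcal M(J)$ and $\mathcal M'(J)$ have at most $s$ elements, so $A,B\ge0$ by (\ref{diff}). Since $a_\nu=1$ for $\nu<0$, we get $A(\emptyset)=1$ and $A(J)=0$ for $0<|J|\le k$. Thus $a$ is $k$-admissible. Moreover $a([n])=q^{n-k-g}a_{2g-1+k-n}\ge q^{n-k-g}$. Therefore $\Delta_q(P,k)\le g\le(c_q+\varepsilon)s$ for large $s$.
\end{IEEEproof}

We first apply the theorem to codes. For chains of growing length, the Gilbert--Varshamov bound on the rate approaches the Singleton bound \cite{RT,BP}. We can now give the first correction term of the linear programming bound.

\begin{corollary}
Fix $0<\delta<1$. Let $\mathcal R_r(\delta)$ be the upper limit, as $s\to\infty$, of the linear programming bound on the rate $(rs)^{-1}\log_q|\mathcal C|$ of codes for $P_{s,r}$ with distances greater than $\lfloor\delta rs\rfloor$. Then
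\[
\mathcal R_r(\delta)=1-\delta-\frac{c_q+o(1)}r\qquad(r\to\infty),
\]
and the same holds for the lower limit.
\end{corollary}

\begin{IEEEproof}
With $k=\lfloor\delta rs\rfloor$, the bound on the rate is $1-(k+\Delta_q(P_{s,r},k))/(rs)$. For large $r$ we have $Ks\le k\le(r-K)s$, so both parts of Theorem \ref{main} apply.
\end{IEEEproof}

Example \ref{hier} and Table \ref{tab} give a quantitative form of the contrast drawn in \cite{MPF}. For $q\le5$ and large $s$, every code for $P_{s,r}$ in the range of Theorem \ref{main}(i) has a larger defect than the best linear codes for any hierarchical poset of width $s$, at any distance.

We end with Niederreiter's problem.

\begin{corollary}
For every integer $q\ge2$ and every $\varepsilon>0$ there is $K'$ such that every $(t,m,s)$-net in base $q$ with $s\ge K'$ and $m\ge K's$ has $t\ge(c_q-\varepsilon)s$. In particular,
\[
\liminf_{s\to\infty}\frac{t_q(s)}s\ \ge\ \sum_{j=1}^\infty\frac2{q^j+1}.
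\]
\end{corollary}

\begin{IEEEproof}
Take $K'=K+2$. Since $c_q<2$, we may assume that $t\le2s$. Then $k=m-t\ge Ks$, and $k\le(r-K)s$ for large $r$. Proposition \ref{lp}(ii) and Theorem \ref{main}(i) give the first claim. A $(t,s)$-sequence provides $(t,m,s)$-nets with $m$ arbitrarily large, which gives the second.
\end{IEEEproof}

\begin{remark}
When $q$ is an even power of a prime, $\liminf t_q(s)/s$ now lies between $c_q$ and $1/(\sqrt q-1)$. Both numbers are values of the sum $\sum_j2/(\rho^j+(q/\rho)^j)$ from the proof above. The first corresponds to $\rho=1$. The second is the reciprocal of the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} and corresponds to $\rho=\sqrt q$, where the zeros of $Z$ obey the Riemann hypothesis. We do not know whether actual nets can beat the second number, or whether they are subject to a constraint that plays the role of this hypothesis.
\end{remark}

\end{document}
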